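\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\depth}{depth}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mb}{\overline{\mathfrak{m}}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}

\numberwithin{equation}{section}

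\begin{document}

\title{Cohen-Macaulayness of graded algebras with pure Betti cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a standard graded algebra whose cone of Betti tables is generated by pure tables. Ananthnarayan, Javadekar and Kumar conjectured that $R$ is Cohen-Macaulay and level. We prove this when $R$ has codimension $c$ and multiplicity at most $2c+3$, and when $R$ has the Backelin-Roos property. In general we show that a counterexample must be almost Cohen-Macaulay with $h$-polynomial $1+cz+bz^2$ and $b\geq c+3$. This last case remains open.
\end{abstract}

\maketitle

\section{introduction}
Let $R$ be a standard graded algebra over an infinite field $k$. A finitely generated graded $R$-module is \emph{pure} if each term of its minimal free resolution is generated in a single degree. Over a polynomial ring, the Betti tables of pure modules determine all other Betti tables up to a scalar. This was conjectured by Boij and S\"oderberg \cite{BS08}, proved by Eisenbud and Schreyer \cite{ES09} for Cohen-Macaulay modules, and extended to all modules in \cite{BS12}. Writing $\beta(\cdot)$ for the Betti table, the statement is as follows.

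\begin{theorem}[\cite{ES09,BS12}]\label{thm-BS}
Let $R$ be a standard graded polynomial ring. For every nonzero finitely generated graded $R$-module $M$ there are finitely many pure modules $N_\alpha$ and positive rational numbers $q_\alpha$ such that
$$\beta(M)=\sum_\alpha q_\alpha\beta(N_\alpha).$$
\end{theorem}

We say that an algebra $R$ has a \emph{pure Betti cone} if the conclusion of Theorem \ref{thm-BS} holds over $R$. Here the resolutions are allowed to be infinite. Examples include quadric hypersurfaces of embedding dimension two \cite{BBEG} and Cohen-Macaulay algebras of minimal multiplicity and dimension at most one \cite{AK}. Iyengar, Ma and Walker \cite{IMW} proved a version of Theorem \ref{thm-BS} over every Cohen-Macaulay standard graded algebra, for the modules of finite projective dimension.

Ananthnarayan, Javadekar and Kumar asked in \cite{AJK} what a pure Betti cone says about the ring, and found the following restrictions.

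\begin{theorem}[\cite{AJK}, Theorems 3.3 and 4.3]\label{thm-AJK}
Assume that $R$ has embedding dimension at least $2$ and a pure Betti cone. Then $R$ is Koszul. If $\depth R=0$, then $R$ is Artinian and level.
\end{theorem}

They also showed that the $h$-polynomial has degree at most $2$ if, in addition, $R$ has a linear pair of exact zerodivisors. The second half of Theorem \ref{thm-AJK} led them to a conjecture.

\begin{conjecture}[\cite{AJK}, Conjecture 4.5]\label{conj}
If $R$ has a pure Betti cone, then $R$ is Cohen-Macaulay and level.
\end{conjecture}

The conjecture is trivial in embedding dimension at most $1$. There are two obstacles to extending Theorem \ref{thm-AJK} to positive depth. First, it is not clear that a pure Betti cone passes to the quotient by a regular linear form, since the pure modules in a decomposition need not be killed by that form. Second, two local cohomology modules of $R$ can cancel in the Hilbert series, so a non-Cohen-Macaulay ring may be numerically indistinguishable from a Cohen-Macaulay one.

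In this paper we treat rings of arbitrary depth. Let $h(z)$ be the $h$-polynomial of $R$, let $e=h(1)$ be the multiplicity, and let $c=\dim_kR_1-\dim R$ be the codimension. Our first main result is the following.

\begin{headthm}[Theorem \ref{thm-main}]\label{thmA}
Assume that $R$ has embedding dimension at least $2$ and a pure Betti cone. Then one of the following holds.
\begin{enumerate}
\item $R$ is Cohen-Macaulay and level, and $\deg h\leq 2$.
\item $\depth R=\dim R-1\geq 1$, and $h(z)=1+cz+bz^2$ with $b\geq c+3$.
\end{enumerate}
\end{headthm}

The main idea is to decompose the Betti tables of a few modules of finite length, one row at a time. These modules are variants of the one used in \cite[Theorem 4.3]{AJK}, and the row-by-row argument refines the rationality theorem \cite[Theorem 3.7]{AJK}. This leaves only almost Cohen-Macaulay rings whose two local cohomology modules cancel. For such a ring, one of the pure summands produces a vector bundle without cohomology on a curve section of $\Proj R$. That bundle bounds the degrees in which the cancellation can take place.

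The second alternative is incompatible with several standard hypotheses. Recall from \cite{CINR} that $R$ has the \emph{Backelin-Roos property} if it is the image of a complete intersection under a Golod homomorphism.

\begin{headthm}[Theorem \ref{thm-cases}]\label{thmB}
Conjecture \ref{conj} is true for $R$ in each of the following cases.
\begin{enumerate}
\item $\dim R-\depth R\neq 1$.
\item $e\leq 2c+3$.
\item $c\leq 5$.
\item $R$ has the Backelin-Roos property.
\item Some finitely generated graded $R$-module has infinite projective dimension and Betti numbers of subexponential growth.
\end{enumerate}
\end{headthm}

It is asked in \cite[Question 3.8]{AJK} whether a pure Betti cone forces the Backelin-Roos property. By (4), a positive answer would imply Conjecture \ref{conj}.

We do not prove the conjecture in full. We have neither an example of a ring with a pure Betti cone as in Theorem \ref{thmA}(2), nor a proof that none exists.

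\subsection*{Outline}
Section \ref{sec-notation} fixes the notation for the rows of a Betti table and computes the tables that will be decomposed. In Section \ref{sec-degree} we bound the degree of the $h$-polynomial and settle the Cohen-Macaulay case. Section \ref{sec-defect} shows that the depth and the dimension differ by at most one. The almost Cohen-Macaulay case is studied in Section \ref{sec-almost}, where Theorem \ref{thmA} is proved. Theorem \ref{thmB} is deduced in Section \ref{sec-cases}.

\section{notations}\label{sec-notation}
All modules are finitely generated and graded. Until the end of Section \ref{sec-almost} we use the following setup.

\begin{setup}\label{setup}
Let $k$ be an infinite field and let $R$ be a standard graded $k$-algebra with graded maximal ideal $\m$. Assume that $\dim_kR_1\geq 2$, that $R$ is not a polynomial ring, and that $R$ has a pure Betti cone. By Theorem \ref{thm-AJK}, $R$ is Koszul. Put $d=\dim R$ and $t=\depth R$, and write the Hilbert series of $R$ as
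$$H_R(z)=\frac{h(z)}{(1-z)^d},\qquad h(z)=1+cz+\cdots,\qquad h(1)=e>0.$$
Choose a regular sequence $x_1,\ldots,x_t$ of linear forms, and set $\Rb=R/(x_1,\ldots,x_t)$ and $\mb=\m\Rb$. The ring $\Rb$ has depth $0$ and is not a field. Fix a nonzero homogeneous element $s$ of its socle, and put $a=\deg s\geq 1$.
\end{setup}

The element $s$ is arbitrary, so whatever we prove about $a$ holds for every socle degree of $\Rb$. When $R$ is Cohen-Macaulay, it is called \emph{level} if there is only one socle degree.

\subsection{Rows of a Betti table}
Let $\beta_{i,j}(M)=\dim_k\Tor^R_i(M,k)_j$. We say that this entry lies in \emph{column} $i$ and \emph{row} $j-i$.

\begin{definition}
The \emph{series of row $\rho$} of $M$ is
$$B_\rho(M)=\sum_{i\geq 0}(-1)^i\beta_{i,i+\rho}(M)z^{i+\rho}.$$
\end{definition}

The series $B_\rho(M)$ depends linearly on $\beta(M)$. Taking Hilbert series in the minimal free resolution gives
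\begin{equation}\label{eq-rows}
\sum_\rho B_\rho(M)=\frac{H_M}{H_R}.
\end{equation}

By a \emph{pure decomposition} of $M$ we mean an equality $\beta(M)=\sum_\alpha q_\alpha\beta(N_\alpha)$ as in Theorem \ref{thm-BS}, with all $N_\alpha\neq0$. We call the $N_\alpha$ its \emph{summands}. Each nonzero entry of $\beta(M)$ is nonzero for some summand, and each zero entry is zero for all of them. By \eqref{eq-rows} we also have
\begin{equation}\label{eq-hilb}
H_M=\sum_\alpha q_\alpha H_{N_\alpha}.
\end{equation}
In particular, the summands vanish in every degree in which $M$ vanishes.

Let $N$ be pure, and let $d_i$ be the degree of the generators of the $i$-th term of its minimal free resolution. Minimality gives $d_{i+1}>d_i$, so the row $d_i-i$ is weakly increasing in $i$. The socle element $s$ limits how fast it can increase.

\begin{lemma}\label{lem-jump}
Let $N$ be a pure module with minimal free resolution $F$. If $F_{i+1}\neq 0$ and $d_{i+1}-d_i>a$, then $i\leq t$.
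\end{lemma}
\begin{proof}
Suppose $i>t$, and let $v$ be a homogeneous basis element of $F_i$. The differential of $F$ has entries in $\m$, so $v\otimes s$ is a nonzero cycle of degree $d_i+a$ in $F\otimes_R\Rb$. The $R$-module $\Rb$ has projective dimension $t$, hence $\Tor_i^R(N,\Rb)=0$ and this cycle is a boundary. So $F_{i+1}\otimes_R\Rb$ is nonzero in degree $d_i+a$, which gives $d_{i+1}\leq d_i+a$.
\end{proof}

\subsection{The test modules}
\begin{lemma}\label{lem-linear}
For every $j\geq 0$, the Betti table of $\mb^j$ over $R$ is concentrated in row $j$.
\end{lemma}
\begin{proof}
For $j=0$, the module $\Rb$ is resolved by the Koszul complex on $x_1,\ldots,x_t$. Suppose the statement holds for $j$, and consider the exact sequence
$$\Tor_{i+1}^R(\mb^j/\mb^{j+1},k)\to\Tor_i^R(\mb^{j+1},k)\to\Tor_i^R(\mb^j,k).$$
The module $\mb^j/\mb^{j+1}$ is a direct sum of copies of $k(-j)$ and $R$ is Koszul, so the first term lives in degree $i+j+1$. The last term lives in degree $i+j$. The middle term vanishes in degrees below $i+j+1$, because $\mb^{j+1}$ is generated in degree $j+1$. So it lives in degree $i+j+1$.
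\end{proof}

\begin{definition}
For $0\leq j<a\leq r$, set
$$M_{j,r}=\mb^j/(ks+\mb^{r+1}).$$
For $r\geq1$, set $M_r=\Rb/\mb^{r+1}$.
\end{definition}

Both modules have finite length. The first lives in degrees $j,\ldots,r$, and the second in degrees $0,\ldots,r$. For a table $\beta$, let $\beta[1]$ be the table with $\beta[1]_{i,l}=\beta_{i-1,l}$.

\begin{lemma}\label{lem-tables}
The following hold.
\begin{enumerate}
\item $\beta(M_{j,r})=\beta(\mb^j)+\beta(k(-a))[1]+\beta(\mb^{r+1})[1]$. The three terms lie in rows $j$, $a-1$ and $r$ respectively, and the series of the second is $-z^a/H_R$.
\item $\beta(M_r)=\beta(\Rb)+\beta(\mb^{r+1})[1]$. The two terms lie in rows $0$ and $r$ respectively.
\item $\beta_{i,i}(\Rb)=\binom{t}{i}$, so $B_0(\Rb)=(1-z)^t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $s$ is in the socle and $j<a\leq r$, there is an exact sequence
$$0\to k(-a)\oplus\mb^{r+1}\to\mb^j\to M_{j,r}\to 0.$$
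By Lemma \ref{lem-linear} and the Koszul property, $\Tor_i^R(-,k)$ of the first term lives in degrees $i+a$ and $i+r+1$, while that of the second lives in degree $i+j$. So the induced maps on Tor are zero, and the formula in (1) follows. The series of $\beta(k(-a))[1]$ is given by \eqref{eq-rows}. The proof of (2) is the same, and (3) is read off from the Koszul complex.
\end{proof}

\section{The degree of the $h$-polynomial}\label{sec-degree}
An infinite row of a Betti table determines a polynomial modulo $h$. A pure decomposition gives a second representative of the same class, which has nonnegative coefficients and is supported in the degrees of the module. Comparing the two bounds the degree of $h$.

\begin{proposition}\label{prop-degree}
We have $\deg h\leq\min\{a,2\}$.
\end{proposition}
\begin{proof}
Let $j=\max\{a-2,0\}$ and $M=M_{j,a}$. If $a\geq 2$, then row $a-1$ of $\beta(M)$ consists of the second term in Lemma \ref{lem-tables}(1). If $a=1$, it also contains the finite table $\beta(\Rb)$. In both cases
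\begin{equation}\label{eq-tail}
B_{a-1}(M)+\frac{z^a}{H_R}\in\mathbb{Q}[z,z^{-1}].
\end{equation}

Choose a pure decomposition of $M$. Let $I$ be the set of those $\alpha$ for which $\beta(N_\alpha)$ has infinitely many nonzero entries in row $a-1$. If $\alpha\notin I$, then $B_{a-1}(N_\alpha)$ is a Laurent polynomial. If $\alpha\in I$, then the rows of $N_\alpha$ increase weakly and equal $a-1$ infinitely often, so only finitely many nonzero entries lie in other rows. By \eqref{eq-rows}, $B_{a-1}(N_\alpha)-H_{N_\alpha}/H_R$ is then a Laurent polynomial.

Put $G=\sum_{\alpha\in I}q_\alpha H_{N_\alpha}$. Adding up and using \eqref{eq-tail}, we find that
$$\frac{G+z^a}{H_R}=\frac{(G+z^a)(1-z)^d}{h}$$
is a Laurent polynomial. By \eqref{eq-hilb}, $G$ is a polynomial with nonnegative coefficients whose exponents lie between $j$ and $a$. Thus $G+z^a=z^jg$ for a nonzero polynomial $g$ of degree $a-j$. Since $h$ is prime to $z$ and to $1-z$, it divides $g$. Hence $\deg h\leq a-j=\min\{a,2\}$.
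\end{proof}

\begin{proposition}\label{prop-level}
If $R$ is Cohen-Macaulay, then $R$ is level.
\end{proposition}
\begin{proof}
In this case $h$ is the Hilbert series of $\Rb$, so $\deg h$ is the largest degree in which $\Rb$ is nonzero. By Proposition \ref{prop-degree}, every socle degree is at least $\deg h$, and therefore equals $\deg h$.
\end{proof}

\section{The Cohen-Macaulay defect}\label{sec-defect}
We now truncate in a larger degree $r$. A summand that reaches row $r$ has to make a long jump, and Lemma \ref{lem-jump} says that this happens early in its resolution.

\begin{proposition}\label{prop-defect}
If $R$ is not Cohen-Macaulay, then $\deg h=2$, $a\geq2$ and $t=d-1\geq 1$.
\end{proposition}
\begin{proof}
Let $r=2a$ and $M=M_{0,r}$. By Lemma \ref{lem-tables}, the table of $M$ lies in rows $0$, $a-1$ and $r$, its column $0$ lies in row $0$, and
\begin{equation}\label{eq-low}
\sum_{\rho<r}B_\rho(M)=(1-z)^t-\frac{z^a}{H_R}.
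\end{equation}
Choose a pure decomposition of $M$. We divide the summands into two classes.

Suppose $N_\alpha$ has no nonzero entry in row $r$. Then $\sum_{\rho<r}B_\rho(N_\alpha)=H_{N_\alpha}/H_R$. Let $G$ be the sum of the $q_\alpha H_{N_\alpha}$ over these summands. By \eqref{eq-hilb}, $G$ is a polynomial with nonnegative coefficients.

Suppose $N_\alpha$ has a nonzero entry in row $r$, and let $i+1$ be the first column where this happens. Then $i\geq 0$, $d_i\leq i+a-1$ and $d_{i+1}=i+1+r$, so $d_{i+1}-d_i\geq a+2$. By Lemma \ref{lem-jump}, $i\leq t$. All later entries of $N_\alpha$ stay in row $r$. Therefore $\sum_{\rho<r}B_\rho(N_\alpha)$ is a polynomial of degree at most $t+a-1$, and it is a constant if $t=0$. Let $p$ be the sum of these polynomials, weighted by the $q_\alpha$.

Put $f=(1-z)^t-p$. Equation \eqref{eq-low} becomes $f=(G+z^a)/H_R$, that is,
$$fh=(G+z^a)(1-z)^d.$$
The polynomial $G+z^a$ has degree at least $a$, and $f$ has degree at most $t+a-1$. Comparing degrees gives
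\begin{equation}\label{eq-defect}
a+d-\deg h\leq\deg f\leq t+a-1.
\end{equation}
So $1\leq d-t\leq\deg h-1$. By Proposition \ref{prop-degree}, this forces $\deg h=2$, $a\geq 2$ and $d-t=1$.

Finally, if $t=0$, then $f$ is a constant, and the first inequality in \eqref{eq-defect} gives $a-1\leq0$. This contradicts $a\geq2$.
\end{proof}

\section{The almost Cohen-Macaulay case}\label{sec-almost}
By Proposition \ref{prop-defect}, it remains to study the following situation.

\begin{assumption}\label{ass}
In Setup \ref{setup}, assume that $t=d-1\geq 1$. Put $T=R/(x_1,\ldots,x_{t-1})$ and $C=\Proj T$.
\end{assumption}

The ring $T$ has dimension $2$ and depth $1$, and $\Rb=T/(x_t)$. So $C$ is a projective scheme of dimension $1$ and degree $e$. It may be reducible or nonreduced, and it may have embedded or isolated points. For a coherent sheaf $\cG$ on $C$ we define $\deg\cG$ by
$$\chi(\cG(l))=\chi(\cG)+l\deg\cG.$$
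Then $\deg\cO_C=e$, and $\deg\cG>0$ unless $\cG$ has finite support.

We first extract a vector bundle from a pure decomposition of $M_r$.

\begin{proposition}\label{prop-bundle}
Under Assumption \ref{ass}, there are positive integers $r,b_0,\ldots,b_t$ and an exact sequence
\begin{equation}\label{eq-bundle}
0\to\cU\to\cO_C(r)^{b_t}\to\cO_C(r+1)^{b_{t-1}}\to\cdots\to\cO_C(r+t)^{b_0}\to 0
\end{equation}
in which $\cU$ is locally free of constant positive rank and $H^0(C,\cU)=H^1(C,\cU)=0$.
\end{proposition}
\begin{proof}
Choose $r\geq1$ so large that $T_l=H^0(C,\cO_C(l))$ and $H^1(C,\cO_C(l))=0$ for all $l\geq r$. By Lemma \ref{lem-tables}, the table of $M_r$ lies in rows $0$ and $r$, and row $0$ ends with the entry $\beta_{t,t}(M_r)=1$. Let $N$ be a summand of a pure decomposition of $M_r$ with $\beta_{t,t}(N)\neq 0$, and let $(F,\partial)$ be its minimal free resolution. The rows of $N$ increase weakly, so
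$$F_i=R(-i)^{b_i}\quad\text{with }b_i>0\text{ for }0\leq i\leq t.$$
The module $F_{t+1}$ is zero or generated in degree $r+t+1$. By \eqref{eq-hilb}, $N$ has finite length and $N_l=0$ for $l>r$.

Consider the complex $E=(F_t\to\cdots\to F_0)\otimes_RT$. We claim that $E$ is exact in degree $r+t$. For $i<t$ we have $H_i(E)=\Tor_i^R(N,T)$, which is the $i$-th Koszul homology of $x_1,\ldots,x_{t-1}$ on $N$. It is a subquotient of a direct sum of copies of $N(-i)$, so it vanishes in degrees above $r+i$, and in particular in degree $r+t$. For $i=t$, note that $\Tor_t^R(N,T)=0$. Hence $H_t(E)$ is the image of $F_{t+1}\otimes_RT$, which vanishes in degrees below $r+t+1$. This proves the claim.

Since $N$ has finite length, $F$ is split exact after localizing at any prime other than $\m$. So $\ker\partial_t$ is locally free away from $\m$, of rank
$$u=\sum_{i=0}^t(-1)^{t-i}b_i\geq 0.$$
Sheafifying $E$ and twisting by $\cO_C(r+t)$ gives the exact sequence \eqref{eq-bundle}, with $\cU$ locally free of rank $u$. By the choice of $r$, this sequence is a resolution of $\cU$ by sheaves without higher cohomology, and its complex of global sections is $E_{r+t}$. The claim now gives $H^0(C,\cU)=H^1(C,\cU)=0$.

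Suppose $u=0$. Then $\ker\partial_t$ has finite length, and so does $N$. Taking Hilbert series, we see that $H_R\cdot\sum_{i=0}^t(-1)^ib_iz^i$ is a polynomial. So $(1-z)^d$ divides a nonzero polynomial of degree $t<d$, which is impossible. Hence $u>0$.
\end{proof}

The next argument is the familiar one by which a vanishing of cohomology forces semistability; compare the proof that Ulrich bundles are semistable in \cite{CH}.

\begin{proposition}\label{prop-special}
Under Assumption \ref{ass}, if $H^1(C,\cO_C(j))\neq 0$, then
$$je\leq-2\chi(\cO_C).$$
\end{proposition}
\begin{proof}
Let $\cU$ be as in Proposition \ref{prop-bundle}, let $u$ be its rank, and put
$$\delta=\sum_{i=0}^t(-1)^{t-i}b_i(r+t-i).$$
The sequence \eqref{eq-bundle} is locally split. So it remains exact after dualizing, and after tensoring with any coherent sheaf $\cG$. This gives
\begin{equation}\label{eq-chi}
\begin{aligned}
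\chi(\cU\otimes\cG)&=u\chi(\cG)+\delta\deg\cG,\\
\chi(\cU^\vee\otimes\cG(j))&=u\chi(\cG)+(uj-\delta)\deg\cG.
\end{aligned}
\end{equation}
Taking $\cG=\cO_C$ and using $\chi(\cU)=0$, we get $\delta=-u\chi(\cO_C)/e$.

Let $\omega$ be the dualizing sheaf of $C$. It exists for every projective scheme over $k$, and it satisfies $\Hom(\mathcal{F},\omega)\cong H^1(C,\mathcal{F})^*$ for all coherent $\mathcal{F}$; see \cite[Proposition III.7.5]{Har}. By hypothesis there is a nonzero map $\cO_C\to\omega(-j)$. Let $\cG$ be its image. The inclusion $\cG(j)\subset\omega$ shows that $H^1(C,\cG(j))\neq 0$, so $\cG$ does not have finite support and $\deg\cG>0$.

The sheaf $\cU\otimes\cG$ is a quotient of $\cU$, and $\dim C=1$. Hence $H^1(C,\cU\otimes\cG)=0$, and $\chi(\cU\otimes\cG)\geq0$. On the other hand,
$$H^0(C,\cU^\vee\otimes\cG(j))\subset\Hom(\cU,\omega)\cong H^1(C,\cU)^*=0,$$
so $\chi(\cU^\vee\otimes\cG(j))\leq 0$. Subtracting the two equations in \eqref{eq-chi} yields $(2\delta-uj)\deg\cG\geq0$. Therefore $j\leq 2\delta/u=-2\chi(\cO_C)/e$.
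\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm-main}
Let $R$ be a standard graded algebra over an infinite field, of embedding dimension at least $2$, with a pure Betti cone. Then one of the following holds.
\begin{enumerate}
\item $R$ is Cohen-Macaulay and level, and $\deg h\leq 2$.
\item $\depth R=\dim R-1\geq 1$, and $h(z)=1+cz+bz^2$ with $b\geq c+3$.
\end{enumerate}
\end{theorem}
\begin{proof}
A polynomial ring satisfies (1), so we may work in Setup \ref{setup}. If $R$ is Cohen-Macaulay, then (1) holds by Propositions \ref{prop-degree} and \ref{prop-level}.

Assume that $R$ is not Cohen-Macaulay. By Proposition \ref{prop-defect}, Assumption \ref{ass} holds, $a\geq 2$, and $h=1+cz+bz^2$ for some $b$. Since $H_T=h/(1-z)^2$, we have
$$\dim_kT_l=(l+1)+cl+b(l-1)=el+1-b\qquad\text{for all }l\geq 1.$$
So $\chi(\cO_C)=1-b$, and the Hilbert function of $T$ agrees with its Hilbert polynomial in all positive degrees. As $H^0_\m(T)=0$, the Grothendieck-Serre formula \cite[Theorem 4.4.3]{BH} gives
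\begin{equation}\label{eq-cancel}
\dim_kH^1_\m(T)_l=\dim_kH^2_\m(T)_l=\dim_kH^1(C,\cO_C(l))\qquad\text{for }l\geq1.
\end{equation}

The exact sequence $0\to T(-1)\xrightarrow{x_t}T\to\Rb\to0$ induces an injection $H^0_\m(\Rb)_a\to H^1_\m(T)_{a-1}$. Its source contains $s$, so $H^1_\m(T)_{a-1}\neq0$. Since $a-1\geq 1$, equation \eqref{eq-cancel} shows that $H^1(C,\cO_C(a-1))\neq 0$. By Proposition \ref{prop-special},
$$1+c+b=e\leq(a-1)e\leq 2(b-1).$$
This is the inequality $b\geq c+3$.
\end{proof}

\begin{remark}\label{rem-canonical}
The cancellation \eqref{eq-cancel} occurs naturally when $b=c+3$. Consider a projectively normal canonical curve of genus $g$, and an isomorphic projection of it to $\mathbb{P}^{g-2}$ whose coordinate ring $R$ agrees with the canonical ring in all degrees at least $2$. Then $R$ has dimension $2$ and depth $1$, and
$$h(z)=1+(g-2)z+(g-2)z^2+z^3-z(1-z)^2=1+(g-3)z+gz^2.$$
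Here Proposition \ref{prop-special} gives no contradiction, because its inequality is an equality for $j=1$. We do not claim that such a ring has a pure Betti cone.
\end{remark}

\section{Cases of the conjecture}\label{sec-cases}
For a module $M$ over a local or graded ring $A$, let $P^A_M(z)$ be its Poincar\'e series. If $R$ is Koszul of dimension $d$, then
\begin{equation}\label{eq-koszul}
P^R_k(z)=\frac{1}{H_R(-z)}=\frac{(1+z)^d}{h(-z)}.
\end{equation}
We use the Backelin-Roos property in its local form, which is implied by the graded one. It says that there is a surjection $Q\to\widehat{R}$ from a complete intersection local ring onto the $\m$-adic completion of $R$, such that
\begin{equation}\label{eq-golod}
P^R_k(z)=\frac{P^Q_k(z)}{1+z-zP^Q_{\widehat{R}}(z)}.
\end{equation}
We also use Pringsheim's theorem: a power series with nonnegative coefficients and radius of convergence $0<\lambda<\infty$ is singular at $z=\lambda$.

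\begin{theorem}\label{thm-cases}
Let $R$ be a standard graded algebra over an infinite field, with a pure Betti cone. Then $R$ is Cohen-Macaulay and level in each of the following cases.
\begin{enumerate}
\item $\dim R-\depth R\neq 1$.
\item $e\leq 2c+3$.
\item $c\leq 5$.
\item $R$ has the Backelin-Roos property.
\item Some $R$-module $M$ of infinite projective dimension has total Betti numbers satisfying $\limsup_i\beta_i(M)^{1/i}\leq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
In embedding dimension at most $1$ the ring is $k[x]$ or $k[x]/(x^l)$, and there is nothing to prove. Otherwise $R$ is Koszul, and it suffices to rule out Theorem \ref{thm-main}(2). So suppose that $\depth R=\dim R-1$ and $h=1+cz+bz^2$ with $b\geq c+3$. Then
$$e=1+c+b\geq 2c+4\qquad\text{and}\qquad h(-1)=1-c+b\geq4.$$
This excludes (1) and (2).

(3) The ring $R$ is not regular, so $P^R_k$ has infinitely many positive integer coefficients. By \eqref{eq-koszul} and Pringsheim's theorem, $h(-z)=1-cz+bz^2$ has a positive real root. Hence $c^2\geq 4b\geq 4c+12$, and $c\geq 6$.

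(4) Let $Q\to\widehat{R}$ satisfy \eqref{eq-golod}. This map is not an isomorphism, because $R$ is not Cohen-Macaulay. Betti numbers over a complete intersection grow at most polynomially (see \cite{Av}), so $P^Q_k$ and $P^Q_{\widehat{R}}$ converge for $0\leq z<1$. In that range $P^Q_k(z)\geq 1$ and $P^Q_{\widehat{R}}(z)\geq 1+z$. By \eqref{eq-koszul} and \eqref{eq-golod},
$$h(-z)=(1+z)^d\,\frac{1+z-zP^Q_{\widehat{R}}(z)}{P^Q_k(z)}\leq(1+z)^d(1-z^2).$$
Letting $z$ tend to $1$ gives $h(-1)\leq 0$, a contradiction.

(5) In a pure decomposition of $M$, some summand $N$ has infinite projective dimension, and its Betti numbers are bounded by a multiple of those of $M$. Every module over a Koszul algebra has finite regularity \cite{AE}, so the rows of $N$ are eventually constant. A high syzygy of $N$, suitably shifted, is therefore a module $L$ whose table lies in row $0$. By \eqref{eq-rows},
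$$P^R_L(z)=\frac{H_L(-z)}{H_R(-z)}=\frac{g(z)}{h(-z)}$$
for some polynomial $g$. The coefficients of this series are positive integers of subexponential growth, so its radius of convergence is $1$. By Pringsheim's theorem it has a pole at $z=1$. Thus $h(-1)=0$, a contradiction.
\end{proof}

In summary, a counterexample to Conjecture \ref{conj} would be an almost Cohen-Macaulay Koszul algebra of positive depth, with $c\geq 6$ and $e\geq 2c+4$, which does not have the Backelin-Roos property. The conjecture would follow from a proof that a pure Betti cone with $h=1+cz+bz^2$ forces $b\leq c+2$.

\end{document}
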